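# The Lalín–Nair invariance of Mahler measure from the logarithm series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lalín and Nair proved that certain rational substitutions $x\mapsto f(x)/g(x)$ preserve the Mahler measure of every polynomial in several variables. We give a two-step proof. The substitution preserves the mean of every Laurent polynomial on the torus, and, after scaling, $-\log|P|$ is a series of nonnegative Laurent polynomials. The proof uses no root-location theorem, factorization, Jensen formula or approximation theorem.

## 1. The theorem

Let $\mathbb T$ be the unit circle and let $y=(y_1,\dots,y_n)$, with $n\ge 0$. Write $\langle F\rangle$ for the mean of a function $F(x,y)$ over $\mathbb T^{n+1}$ with respect to normalized Haar measure. The Mahler measure of a nonzero rational function $R$ is
$$\mathrm m(R)=\langle\log|R|\rangle .$$
For a polynomial $g$, let $\bar g$ be the polynomial with conjugated coefficients.

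**Theorem** (Lalín–Nair [LN, Theorem 1]). *Let $P\in\mathbb C[x,y_1,\dots,y_n]$ be nonzero, and let $g\in\mathbb C[x]$ have no zero in $|x|<1$. Let $k>\deg g$ be an integer, let $|\lambda|=1$, and put*
$$f(x)=\lambda x^k\,\bar g(x^{-1}),\qquad \widetilde P(x,y)=P\!\left(\frac{f(x)}{g(x)},\,y\right).$$
*Then $\mathrm m(\widetilde P)=\mathrm m(P)$.*

We allow $g$ to vanish on $\mathbb T$, so both readings of the hypothesis "all roots outside the unit disc" in [LN] are covered. The polynomial $P$ may vanish on the torus.

## 2. Previous proofs and what is new

**The original proof.** Lalín and Nair start from a theorem of Lax [La] and Chen [C], which locates the zeros of $f+\beta g$ in the three cases $|\beta|<1$, $|\beta|=1$ and $|\beta|>1$. With Jensen's formula, this evaluates $\mathrm m(\alpha f+\beta g)$. They then factor $P$ as a polynomial in $x$, with roots that are algebraic functions of $y$. After proving that the resulting integrals converge, they compare the two Mahler measures factor by factor.

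**The route through Löwner's lemma.** The quotient $f/g$ is a finite Blaschke product vanishing at $0$. Such a map preserves Haar measure on $\mathbb T$. This fact is commonly called Löwner's lemma (see [N, Lemma 1]), and the theorem follows from it by a change of variables. I do not know a published account of this deduction, but I regard it as known and as the simplest existing argument.

On that route, the work lies in proving the lemma. Its short proof, as in [S, Lemma A.1], computes the means of the powers of $f/g$ and then invokes the theorem that a measure is determined by its Fourier coefficients. In effect, one passes from trigonometric polynomials to continuous functions by the Weierstrass or Fejér approximation theorem. A second limiting argument is then needed to reach singular integrands such as $\log|P|$.

**What is new.** The proof below goes directly from Laurent polynomials to $\log|P|$ through one explicit series. The terms are nonnegative, so the same step handles the zeros of $P$ on the torus. Invariance of Haar measure is neither assumed nor proved.

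The two ingredients are known separately. The computation (1) is the standard one, as in [S]. Expanding Mahler measure in constant terms of powers is an idea of Rodriguez Villegas [RV], and similar series arise from Lück's combinatorial $L^2$-torsion (see [D]). The contribution here is the observation that these two ingredients alone prove the full theorem.

## 3. Proof of the theorem

**Step 1. The substitution preserves means of Laurent polynomials.**

Let $B=f/g$, written in lowest terms. On $\mathbb T$ we have $f(x)=\lambda x^k\,\overline{g(x)}$, so $|f|=|g|$ there. Hence $B$ has no pole on $\mathbb T$, and $|B|=1$ on $\mathbb T$. Since $g$ has no zero in $|x|<1$, the function $B$ is holomorphic on a neighbourhood of the closed unit disc. Also $B(0)=0$, because $k>\deg g$ gives $f(0)=0$.

For every integer $a\ge1$, the mean value property and the identity $B^{-1}=\overline B$ on $\mathbb T$ give
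$$\langle B^a\rangle=B(0)^a=0,\qquad \langle B^{-a}\rangle=\overline{\langle B^a\rangle}=0. \tag{1}$$
Thus $\langle B(x)^a y^b\rangle=\langle B^a\rangle\langle y^b\rangle=\langle x^ay^b\rangle$ for all $a\in\mathbb Z$ and $b\in\mathbb Z^n$. By linearity,
$$\langle L(B(x),y)\rangle=\langle L(x,y)\rangle\qquad\text{for every Laurent polynomial }L. \tag{2}$$

**Step 2. Expand the logarithm.**

Multiplying $P$ by a constant $c\neq0$ adds $\log|c|$ to both Mahler measures, so we may assume that $|P|\le1$ on the torus. On the torus $\bar x=x^{-1}$ and $\bar y_i=y_i^{-1}$. Therefore $Q=1-|P|^2$ is a Laurent polynomial there, with $0\le Q\le1$, and
$$-2\log|P|=-\log(1-Q)=\sum_{j\ge1}\frac{Q^j}{j}.$$
This holds at every point of the torus, both sides being $+\infty$ where $P=0$. In particular it holds at $(B(x),y)$ for every $(x,y)\in\mathbb T^{n+1}$.

A series of nonnegative functions may be integrated term by term. Applying (2) with $L=Q^j$, we get
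$$-2\,\mathrm m(\widetilde P)=\sum_{j\ge1}\frac{\langle Q(B(x),y)^j\rangle}{j}=\sum_{j\ge1}\frac{\langle Q(x,y)^j\rangle}{j}=-2\,\mathrm m(P).\qquad\blacksquare$$

## 4. Comparison and remarks

All three arguments use basic integration theory (Fubini's theorem or monotone convergence). Their other inputs are as follows.

| Input | Lalín–Nair | Via Löwner's lemma | Section 3 |
|---|---|---|---|
| Location of the zeros of $f+\beta g$ | yes | no | no |
| Factorization of $P$ in $x$ | yes | no | no |
| Jensen's formula | yes | no | no |
| Approximation or Fourier uniqueness theorem | no | yes | no |
| Mean value property | within Jensen's formula | yes | yes |
| Taylor series of $\log(1-t)$ | no | no | yes |

None of the four auxiliary results of [LN] is used. Compared with the route through Löwner's lemma, the only substantial general theorem is replaced by the Taylor series of the logarithm, and the two limiting arguments become one.

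**Remark 1 (finiteness).** The integrands $\log|P|$ and $\log|\widetilde P|$ are bounded above, so their means exist in $[-\infty,\infty)$. Section 3 proves them equal without needing to know that either is finite.

For completeness, here is the classical reason that the common value is finite. After dividing $P$ by a power of $x$, we may assume $P(0,y)\not\equiv0$. Every one-variable polynomial $p$ satisfies the sub-mean-value inequality $\log|p(0)|\le\langle\log|p|\rangle$. Applying this for each fixed $y$ gives $\mathrm m(P)\ge \mathrm m(P(0,y))$. Repeating in the other variables gives $\mathrm m(P)\ge\log|c|$ for some nonzero coefficient $c$ of $P$. In particular, the theorem extends to nonzero rational $P$ by treating numerator and denominator separately.

**Remark 2 (dependence on $y$).** The same proof allows $g$ to depend on the other variables. Suppose that $g\in\mathbb C[x,y_1^{\pm1},\dots,y_n^{\pm1}]$ has no zero with $|x|\le1$ and $y\in\mathbb T^n$. Take $k>\deg_x g$ and $f=\lambda x^k\bar g(x^{-1},y_1^{-1},\dots,y_n^{-1})$. Then (1) holds for each fixed $y\in\mathbb T^n$, with the mean taken in $x$. Integrating in $x$ first gives (2), and Step 2 is unchanged. Hence $\mathrm m(P(f/g,y))=\mathrm m(P)$ in this case too.
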